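\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\pQ}{\partial_{\rm p}Q}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Maximum Principle for Quasi-linear Backward Stochastic Partial Differential Equations:\\ a Proof without Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}
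\maketitle

\begin{abstract}
We give a short proof of the global maximum principle of Qiu and Tang for quasi-linear backward stochastic partial differential equations (BSPDEs). The hypotheses, which allow unbounded lower-order coefficients, and the dependence of the constants are unchanged. The proof needs neither an iteration scheme nor an existence theorem. It applies one energy inequality to one test function, a truncated power of the tangent. The local bound for weak solutions is obtained as a by-product.
\end{abstract}

AMS Subject Classification: 60H15; 35R60

Keywords: Backward stochastic partial differential equation, Maximum principle, Weak solution, It\^o formula

\section{Introduction}

Let $T>0$, let $\cO\subset\bR^n$ be a bounded domain of class $C^1$, and put $Q:=[0,T]\times\cO$. Our subject is the quasi-linear BSPDE
\begin{equation}\label{bspde}
\left\{\begin{aligned}
-du&=\Big[\dv\big(a\nabla u+\sigma v+f(t,x,u,\nabla u,v)\big)+b\cdot\nabla u+cu+\varsigma\cdot v\\
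&\qquad+g(t,x,u,\nabla u,v)\Big]\,dt-v\cdot dW_t\qquad\text{in }Q,\\
u(T)&=G.
\end{aligned}\right.
\end{equation}
Here $W$ is an $m$-dimensional Brownian motion, the coefficients are measurable functions of $(\omega,t,x)$, and the unknown is the adapted pair $(u,v)$. Equations of this kind occur in optimal control under partial observation \cite{Bensoussan} and in non-Markovian dynamic programming \cite{Peng}.

For deterministic quasi-linear parabolic equations, global and local bounds on weak solutions were derived by Aronson and Serrin \cite{AS} from Moser's iteration. Denis, Matoussi and Stoica \cite{DMS} adapted that method to forward SPDEs and estimated moments of the uniform norm. For backward equations, Qiu and Tang \cite{QT} found a bound that is uniform in $\omega$ as well. Their main result, stated in full as Theorems \ref{thm1} and \ref{thm2} below, has the form
\[
\esssup_{\Omega\times Q}u\le C\Big\{\esssup_{\Omega\times\pQ}u^++A_p(f_0,g_0^+)+\|u^+\|_2\Big\},
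\]
where $\pQ$ is the parabolic boundary and $A_p(f_0,g_0^+)$ measures the free terms.

The proof in \cite{QT} has two parts. The first establishes an It\^o formula for $u^+$. It passes through existence and regularity results for forward SPDEs and, since $b$, $c$ and $\varsigma$ are unbounded, through a solvability theorem for \eqref{bspde}. The second part is a De Giorgi iteration on a short time interval, followed by an induction over intervals. Fu, Horst and Qiu \cite{FHQ} later treated reflected equations on general domains, without the unbounded coefficients; see also \cite[Appendix B]{EQW}. The proof in \cite{FHQ} again combines an It\^o formula for the positive part with De Giorgi's iteration.

We replace both parts. First, a weak solution belongs to $L^{2(n+2)/n}$, and its lower-order terms belong to the dual space. The It\^o identity that we need can therefore be obtained by mollifying the given solution, and no equation has to be solved. Second, this identity yields an inequality
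\begin{equation}\label{idea}
\|\Phi(u)\|_{\frac{n+2}{n}}\le CA^2\,\|\Phi''(u)\|_{\frac{p}{p-2}}
\end{equation}
for a class of convex functions $\Phi$, where $A$ is the size of the data and $C$ does not depend on $\Phi$. The exponent on the left is the larger one. This leaves room for a function with $\Phi''\le C(1+\Phi)^\theta$ and $\theta>1$, and such a function can have a pole. If $u$ exceeds the level of the pole, we can truncate $\Phi$ so that the left side of \eqref{idea} takes any prescribed positive value. One application of \eqref{idea} then bounds that level.

The ingredients have precedents. Spatial mollification is used to prove It\^o formulas by Krylov \cite{Krylov} and in \cite[Lemma 3.3]{QT}. The conditional norms and the embedding in Lemma \ref{lem-emb} come from \cite{QT}. For deterministic elliptic equations, Orlicz-space test function techniques for bounding solutions go back to Trudinger \cite{Tr71,Tr73}, and our normalization of $\Phi(u)$ is akin to the one in the embedding theorem of Donaldson and Trudinger \cite{DT}. A test function with a pole also appears in the proof of \cite[Theorem 8.16]{GT}, for a function already known to be bounded. Our contribution is to combine these devices into a direct proof for \eqref{bspde}. Beyond elementary facts, we use only the scalar It\^o formula and the inequalities of Gagliardo--Nirenberg and Hardy.

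Section 2 contains the setting. Section 3 proves the It\^o identity and \eqref{idea}. The global maximum principle is proved in Subsection 4.1. Subsection 4.2 is a supplement which derives the local bound for weak solutions. The solvability theorem of \cite{QT} and its local estimate for abstract De Giorgi classes are separate results, which we neither use nor reprove.

\section{Preliminaries}

Let $(\Omega,\sF,\{\sF_t\},\mathbb P)$ satisfy the usual conditions, and let $W$ be an $\{\sF_t\}$-Brownian motion. A \emph{field} is a function on $\Omega\times Q$ that is measurable for the product of the predictable and Borel $\sigma$-algebras. Write $E_t:=E[\,\cdot\,|\sF_t]$ and $\cO_t:=[t,T]\times\cO$. For $1\le\alpha<\infty$, the space $\cM^\alpha$ consists of the fields $w$ with
\[
\|w\|_\alpha=\|w\|_{\alpha;Q}:=\Big(\sup_{t\in[0,T]}\esssup_{\Omega}E_t\int_{\cO_t}|w|^\alpha\Big)^{1/\alpha}<\infty .
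\]
The order of the two suprema is immaterial, because the conditional expectation has a right-continuous version. The inequalities of H\"older and Minkowski hold for each $E_t\int_{\cO_t}$, hence for these norms. Also $\|1\|_\alpha=|Q|^{1/\alpha}$ and $\|w\|_{L^\alpha(\Omega\times Q)}\le\|w\|_\alpha$.

The space $\cV_2$ consists of the $W^{1,2}(\cO)$-valued fields with
\[
\|w\|_{\cV_2}^2:=\esssup_{\Omega\times[0,T]}\|w\|_{L^2(\cO)}^2+\|\nabla w\|_2^2<\infty,
\]
and $\cV_{2,0}$ of those whose paths are, in addition, continuous in $L^2(\cO)$. For $p>n+2$ set
\[
r:=\frac{2(n+2)}{n},\quad r':=\frac{2(n+2)}{n+4},\quad p_*:=\frac{p(n+2)}{p+n+2},\quad A_p(F,F_1):=\|F\|_p+\|F_1\|_{p_*}.
\]
The exponents $r$ and $r'$ are conjugate, and $r'<(n+2)/2<p_*<p/2$.

We now list the assumptions of \cite{QT}. The arguments $(\omega,t,x)$ are suppressed, and $a$, $\sigma$, $b$, $c$, $\varsigma$, $f(\vartheta,y,z)$, $g(\vartheta,y,z)$ are fields for each $(\vartheta,y,z)\in\bR\times\bR^n\times\bR^m$.

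\medskip\noindent
$(\cA1)$ {\it For some positive constants $L,\kappa,\beta$,}
\begin{align*}
|f(\vartheta_1,y_1,z_1)-f(\vartheta_2,y_2,z_2)|&\le L|\vartheta_1-\vartheta_2|+\tfrac\kappa2|y_1-y_2|+\beta^{1/2}|z_1-z_2|,\\
|g(\vartheta_1,y_1,z_1)-g(\vartheta_2,y_2,z_2)|&\le L\big(|\vartheta_1-\vartheta_2|+|y_1-y_2|+|z_1-z_2|\big).
\end{align*}
$(\cA2)$ {\it For some $\varrho>1$, $\lambda,\Lambda>0$ and all $\xi\in\bR^n$,
\[
\lambda|\xi|^2\le 2\xi\cdot a\xi-\varrho|\sigma^\top\xi|^2\le\Lambda|\xi|^2,\qquad |a|+|\sigma|\le\Lambda,
\]
and $\lambda-\kappa-\varrho'\beta>0$, where $\varrho':=\varrho/(\varrho-1)$.}

\medskip\noindent
$(\cA3)$ {\it $G\in L^\infty(\Omega,\sF_T,L^2(\cO))$. For some $p>n+2$ and $q>(n+2)/2$,}
\[
f_0:=f(0,0,0)\in\cM^p,\quad g_0:=g(0,0,0)\in\cM^{p_*},\quad
\Lambda_0:=\||b|^2\|_q+\|c\|_q+\||\varsigma|^2\|_q<\infty.
\]
$(\cA4)$ {\it $c\le L_0$ for a constant $L_0\ge0$.}

\begin{defn}
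Let $(u,v)\in\cV_{2,0}\times\cM^2$, and let $H$ and $h$ be integrable fields. We write
\begin{equation}\label{eq}
-du=(\dv H+h)\,dt-v\cdot dW_t
\end{equation}
if for every $\varphi\in C_c^\infty(\cO)$, almost surely for all $t$,
\[
\int_\cO\varphi u(t)=\int_\cO\varphi u(T)+\int_{\cO_t}(\varphi h-\nabla\varphi\cdot H)-\int_t^T\Big(\int_\cO\varphi v(s)\Big)\cdot dW_s .
\]
The pair is a \emph{weak solution} of \eqref{bspde} if $u(T)=G$ and \eqref{eq} holds with
\begin{equation}\label{Hh}
H=a\nabla u+\sigma v+f(u,\nabla u,v),\qquad h=b\cdot\nabla u+cu+\varsigma\cdot v+g(u,\nabla u,v).
\end{equation}
\end{defn}

We say that $u\le k$ on $\pQ$ if $u(T)\le k$ and $(u-k)^+\in W_0^{1,2}(\cO)$ for almost every $(\omega,t)$. The infimum of all such $k\ge0$ is denoted by $\esssup_{\Omega\times\pQ}u^+$.

Assumptions $(\cA1)$ and $(\cA2)$ give two pointwise inequalities for the fields \eqref{Hh}. Since $2\nabla u\cdot\sigma v\ge-\varrho|\sigma^\top\nabla u|^2-|v|^2/\varrho$, we have
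\[
2\nabla u\cdot H+|v|^2\ge\Big[(\lambda-\kappa)|\nabla u|^2-2\beta^{1/2}|\nabla u||v|+\frac{|v|^2}{\varrho'}\Big]-2|f(u,0,0)||\nabla u|.
\]
The quadratic form in brackets is positive definite, as $\lambda-\kappa>\varrho'\beta$. Hence, with $Z:=(|\nabla u|^2+|v|^2)^{1/2}$ and some $\delta=\delta(\lambda,\kappa,\beta,\varrho)>0$,
\begin{equation}\label{struct}
\begin{aligned}
\nabla u\cdot H+\tfrac12|v|^2&\ge3\delta Z^2-|f(u,0,0)|Z,\\
h&\le(|b|+|\varsigma|+2L)Z+cu+g(u,0,0).
\end{aligned}
\end{equation}

Finally, we recall the Gagliardo--Nirenberg and Hardy inequalities; see \cite{Nirenberg} and \cite[Comments on Chapter 9]{Brezis}. For $\varphi\in W^{1,2}_0(\cO)$ and $d(x):=\operatorname{dist}(x,\partial\cO)$,
\begin{equation}\label{classical}
\int_\cO|\varphi|^r\le C(n)\|\nabla\varphi\|_{L^2(\cO)}^2\|\varphi\|_{L^2(\cO)}^{4/n},\qquad
\|\varphi/d\|_{L^2(\cO)}\le C(\cO)\|\nabla\varphi\|_{L^2(\cO)}.
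\end{equation}
The first one holds for all $\varphi\in W^{1,2}(\cO)$ if $\|\nabla\varphi\|_{L^2(\cO)}$ is replaced by $\|\varphi\|_{W^{1,2}(\cO)}$ and $C(n)$ by $C(\cO)$.

\section{Auxiliary results}

\begin{lem}\label{lem-emb}
We have $\cV_2\subset\cM^r$. If $w\in\cV_2$ takes values in $W_0^{1,2}(\cO)$, then $\|w\|_r\le C(n)\|w\|_{\cV_2}$.
\end{lem}

\begin{proof}
Apply the Gagliardo--Nirenberg inequality to $w(s)$, integrate over $s\in[t,T]$, and take $E_t$.
\end{proof}

Under $(\cA1)$--$(\cA3)$, the fields \eqref{Hh} therefore satisfy
\begin{equation}\label{int}
H\in L^2(\Omega\times Q),\qquad h\in L^{r'}(\Omega\times Q).
\end{equation}
Indeed, $u\in L^r$, $Z\in L^2$, $b,\varsigma\in L^{n+2}$ and $c,g_0\in L^{(n+2)/2}$, while $\frac1{r'}=\frac1{n+2}+\frac12=\frac2{n+2}+\frac1r$.

\begin{lem}\label{lem-ito}
Suppose that \eqref{eq} and \eqref{int} hold and that $u\le k$ on $\pQ$. Let $\Phi\in C^2(\bR)$ vanish on $(-\infty,k]$, with $\Phi''$ bounded. Then for all $\gamma\ge0$ and $t\in[0,T]$, almost surely,
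\begin{equation}\label{ito}
e^{2\gamma t}\int_\cO\Phi(u(t))=E_t\int_{\cO_t}I,
\end{equation}
where
\[
I(s,x):=e^{2\gamma s}\Big[\Phi'(u)h-\Phi''(u)\big(\nabla u\cdot H+\tfrac12|v|^2\big)-2\gamma\Phi(u)\Big].
\]
\end{lem}

\begin{proof}
Since $u\in L^r(\Omega\times Q)$, the field $I$ is integrable. Let $\zeta$ be a Lipschitz function with compact support $S\subset\cO$. A subscript $\eps$ denotes convolution in $x$ with a nonnegative mollifier of radius $\eps<\operatorname{dist}(S,\partial\cO)$. For each $x\in S$, equation \eqref{eq} says that $u_\eps(\cdot,x)$ is a real It\^o process:
\[
-du_\eps=(\dv H_\eps+h_\eps)\,dt-v_\eps\cdot dW_t,\qquad u_\eps(T,x)\le k.
\]
It is bounded, because $u\in\cV_2$. So the stochastic integral in It\^o's formula for $e^{2\gamma s}\Phi(u_\eps(s,x))$ is a martingale, and $E_t$ removes it. Multiplying by $\zeta$ and integrating by parts in $x$, we obtain
\begin{equation}\label{ito-eps}
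e^{2\gamma t}\int_\cO\zeta\,\Phi(u_\eps(t))=E_t\int_{\cO_t}\Big[\zeta I^\eps-e^{2\gamma s}\Phi'(u_\eps)\nabla\zeta\cdot H_\eps\Big],
\end{equation}
where $I^\eps$ is formed like $I$ from $u_\eps,v_\eps,H_\eps,h_\eps$.

Let $\eps\to0$. On $\Omega\times[0,T]\times S$ we have $u_\eps\to u$ and $\Phi'(u_\eps)\to\Phi'(u)$ in $L^r$, $h_\eps\to h$ in $L^{r'}$, and $(\nabla u_\eps,v_\eps,H_\eps)\to(\nabla u,v,H)$ in $L^2$. Moreover, $\Phi(u_\eps)\to\Phi(u)$ in $L^1$, and $\Phi''(u_\eps)\to\Phi''(u)$ boundedly in measure. Thus the integrand on the right converges in $L^1$. The left side converges because $u_\eps(t)\to u(t)$ in $L^2(S)$. Hence \eqref{ito-eps} holds without $\eps$.

Now take $\zeta=\zeta_j:=(jd-1)^+\wedge1$, which increases to $1$ as $j\to\infty$. Then
\[
|\Phi'(u)\nabla\zeta_j\cdot H|\le2\sup|\Phi''|\;\frac{(u-k)^+}{d}\,|H|\,1_{\{d\le2/j\}}.
\]
By Hardy's inequality and dominated convergence, this tends to $0$ in $L^1(\Omega\times Q)$. In the limit we get \eqref{ito}.
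\end{proof}

The energy inequality uses the equation only through the following condition. It involves exponents $p>n+2$ and $q>(n+2)/2$, constants $\delta,K>0$, and two levels $k<\ell$.

\medskip\noindent
$(\cS)$ {\it Relations \eqref{eq} and \eqref{int} hold, and $u\le k$ on $\pQ$. On the set $\{u>k\}$, with $y:=(u-\ell)^+$,
\[
\nabla u\cdot H+\tfrac12|v|^2\ge2\delta Z^2-Dy^2-F^2,\qquad h\le D^{1/2}Z+Dy+F_1,
\]
where $D,F,F_1$ are nonnegative fields, $\|(D-K)^+\|_q\le K$ and $A_p(F,F_1)<\infty$.}

\begin{lem}\label{lem-energy}
Assume $(\cS)$. Let $\Phi\in C^2(\bR)$ vanish on $(-\infty,k]$, and let $\Phi''$ be nondecreasing on $\bR$ and constant on $[\ell,\infty)$. Then
\begin{equation}\label{energy}
\|\Phi(u)\|_{\frac{n+2}{n}}\le C\,A_p(F,F_1)^2\,\|\Phi''(u)\|_{\frac p{p-2}},\qquad C=C(n,q,\delta,K,T).
\end{equation}
\end{lem}

\begin{proof}
Since $\Phi''$ is nondecreasing, $\Phi'(\vartheta)^2=2\int_k^\vartheta\Phi'\Phi''\le2\Phi(\vartheta)\Phi''(\vartheta)$. Taylor's formula at $\ell$ gives $\Phi''(u)y^2\le2\Phi(u)$. For a number $\gamma\ge0$ to be chosen, put
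\[
w:=e^{\gamma t}\sqrt{2\Phi(u)},\qquad \mu:=e^{\gamma t}\sqrt{\Phi''(u)}.
\]
The two preceding inequalities show that $\sqrt{2\Phi}$ is Lipschitz and that
\[
0\le e^{2\gamma t}\Phi'(u)\le\mu w,\qquad|\nabla w|\le\mu Z,\qquad\mu y\le w.
\]
In particular $w\in\cV_2$, with values in $W^{1,2}_0(\cO)$. By $(\cS)$ and Young's inequality, with $C_1:=2+1/(4\delta)$,
\begin{align*}
I&\le\mu w\big(D^{1/2}Z+Dy+F_1\big)-\mu^2\big(2\delta Z^2-Dy^2-F^2\big)-\gamma w^2\\
&\le-\delta|\nabla w|^2+(C_1D-\gamma)w^2+\mu^2F^2+\mu wF_1.
\end{align*}
On $\{u\le k\}$ all these terms vanish. Insert this bound in \eqref{ito}, with $\gamma:=C_1(K+M)$ and $M>0$:
\[
\frac12\int_\cO w(t)^2+\delta E_t\int_{\cO_t}|\nabla w|^2\le\big\|C_1(D-K-M)^+w^2+\mu^2F^2+\mu wF_1\big\|_1 .
\]
Put $\nu:=2p/(p-2)$, so that $\frac1p+\frac1\nu=\frac12$ and $\frac1{p_*}+\frac1\nu+\frac1r=1$. Lemma \ref{lem-emb} and H\"older's inequality give, with $C_2=C_2(n,\delta)$,
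\[
\|w\|_r^2\le C_2\Big(\|(D-K-M)^+\|_{\frac{n+2}2}\|w\|_r^2+\|F\|_p^2\|\mu\|_\nu^2+\|F_1\|_{p_*}\|\mu\|_\nu\|w\|_r\Big).
\]
Since
\[
\|(D-K-M)^+\|_{(n+2)/2}^{(n+2)/2}\le M^{\frac{n+2}2-q}\|(D-K)^+\|_q^q\le M^{\frac{n+2}2-q}K^q,
\]
we can fix $M=M(n,q,\delta,K)$ so that the first term on the right contributes at most $\frac12\|w\|_r^2$. As $\|w\|_r$ is finite, we conclude that $\|w\|_r\le CA_p(F,F_1)\|\mu\|_\nu$. Squaring and using $1\le e^{\gamma t}\le e^{\gamma T}$ gives \eqref{energy}.
\end{proof}

\section{The maximum principles}

\subsection{The global case}

The next two statements are Theorems 5.1 and 5.4 of \cite{QT}, in the numbering of the arXiv version.

\begin{thm}\label{thm1}
Under $(\cA1)$--$(\cA4)$, every weak solution $(u,v)\in\cV_{2,0}\times\cM^2$ of \eqref{bspde} satisfies
\[
\esssup_{\Omega\times Q}u\le C\Big\{\esssup_{\Omega\times\pQ}u^++A_p(f_0,g_0^+)+\|u^+\|_2\Big\}
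\]
with $C=C(n,p,q,\kappa,\lambda,\beta,\varrho,\Lambda_0,L_0,T,|\cO|,L)$.
\end{thm}

\begin{thm}\label{thm2}
Suppose in addition that $L_0=0$, that $f(\vartheta,0,0)=f_0$ for all $\vartheta$, and that $g(\vartheta,0,0)$ is nonincreasing in $\vartheta$. Then
\[
\esssup_{\Omega\times Q}u\le\esssup_{\Omega\times\pQ}u^++CA_p(f_0,g_0^+)\,|\cO|^{\frac1{n+2}-\frac1p}
\]
with $C=C(n,p,q,\kappa,\lambda,\beta,\varrho,\Lambda_0,T,L)$.
\end{thm}

Both follow from a bound on any level that $u$ exceeds.

\begin{prop}\label{prop}
If $(\cS)$ holds and $\ell<\esssup_{\Omega\times Q}u\le\infty$, then
\[
\ell-k\le CA_p(F,F_1)\,|Q|^{\frac1{n+2}-\frac1p},\qquad C=C(n,p,q,\delta,K,T).
\]
\end{prop}

\begin{proof}
Put $\chi:=(n+2)/n$ and $\theta:=\chi(p-2)/p$. The assumption $p>n+2$ says that $\theta>1$. Fix an integer $N\ge3$ with $1+2/N\le\theta$, and let $\psi:=\tan^N$ on $[0,\pi/2)$. Its second derivative
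\[
\psi''=N(N-1)\tan^{N-2}+2N^2\tan^N+N(N+1)\tan^{N+2}
\]
is increasing, vanishes at $0$, and is at most $4N^2(1+\psi)^\theta$. For $\tau\in[0,\pi/2)$, define $\psi_\tau\in C^2(\bR)$ by
\[
\psi_\tau(0)=\psi_\tau'(0)=0,\qquad\psi_\tau''(s)=\psi''(s^+\wedge\tau).
\]
It vanishes on $(-\infty,0]$, equals $\psi$ on $[0,\tau]$, and is nondecreasing. Therefore
\begin{equation}\label{ode}
\psi_\tau''\le4N^2(1+\psi_\tau)^\theta\quad\text{on }\bR.
\end{equation}

Set
\[
z:=\frac\pi2\cdot\frac{u-k}{\ell-k}\in\cM^r,\qquad X(\tau):=\|\psi_\tau(z)\|_\chi .
\]
Then $X(0)=0$, and $X$ is continuous because
\[
|X(\tau)-X(\tau')|\le\tfrac12|\psi''(\tau)-\psi''(\tau')|\,\|z\|_r^2.
\]
The set $\{z>\pi/2\}=\{u>\ell\}$ has positive measure, so $X(\tau)\ge\psi(\tau)\|1_{\{u>\ell\}}\|_\chi\to\infty$ as $\tau\uparrow\pi/2$. We may thus choose $\tau$ with
\[
X:=X(\tau)=\|1\|_\chi=|Q|^{1/\chi}.
\]
Apply Lemma \ref{lem-energy} with $\Phi(u)=\psi_\tau(z)$, and write $A:=A_p(F,F_1)$. By \eqref{ode},
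\[
X\le\frac{CA^2}{(\ell-k)^2}\big\|(1+\psi_\tau(z))^\theta\big\|_{\frac p{p-2}}
=\frac{CA^2}{(\ell-k)^2}\|1+\psi_\tau(z)\|_\chi^\theta
\le\frac{CA^2}{(\ell-k)^2}(2X)^\theta .
\]
This is the assertion, since $X^{\theta-1}=|Q|^{\frac2{n+2}-\frac2p}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorems \ref{thm1} and \ref{thm2}}]
Let $k\ge0$ be such that $u\le k$ on $\pQ$. It suffices to prove the estimates with $k$ in place of the boundary supremum, and we may assume that $k<\esssup u$. Take any $\ell\in(k,\esssup u)$ and put $\bar u:=u^+\wedge\ell$. On $\{u>k\}$ we have $u=\bar u+y$, so by $(\cA1)$
\begin{align*}
|f(u,0,0)|Z&\le\delta Z^2+\frac{|f(\bar u,0,0)|^2+L^2y^2}{2\delta},\\
cu+g(u,0,0)&\le c\bar u+g(\bar u,0,0)+(|c|+L)y.
\end{align*}
Together with \eqref{struct}, this shows that $(\cS)$ holds with
\begin{gather*}
F=(2\delta)^{-1/2}|f(\bar u,0,0)|,\qquad F_1=\big(c\bar u+g(\bar u,0,0)\big)^+,\\
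D=3|b|^2+3|\varsigma|^2+|c|+K,\qquad K=3\Lambda_0+12L^2+L+L^2/(2\delta).
\end{gather*}
Note that $\delta$ and $K$ do not depend on $k$, $\ell$ or $|\cO|$.

In Theorem \ref{thm2} we have $F=(2\delta)^{-1/2}|f_0|$ and $F_1\le g_0^+$. The estimate follows from Proposition \ref{prop} on letting $\ell\uparrow\esssup u$.

In Theorem \ref{thm1} we have $F\le(2\delta)^{-1/2}(|f_0|+L\bar u)$ and $F_1\le g_0^++(L+L_0)\bar u$. Since $p_*<p$ and $\|\bar u\|_p\le\ell^{1-2/p}\|u^+\|_2^{2/p}$, Proposition \ref{prop} and Young's inequality give
\[
\ell\le k+CA_p(f_0,g_0^+)+C\|\bar u\|_p\le k+CA_p(f_0,g_0^+)+\tfrac12\ell+C'\|u^+\|_2 .
\]
Subtract $\ell/2$ and let $\ell\uparrow\esssup u$.
\end{proof}

\begin{rmk}
No boundedness of $u$ was assumed along the way. Each $\psi_\tau$ grows quadratically, so all the norms above are finite as soon as $u\in\cV_2$.
\end{rmk}

\subsection{The local case}

Applied to the product of $u$ with one fixed weight, Proposition \ref{prop} also gives the local bound for weak solutions that results from \cite[Proposition 5.6 and Theorem 5.8]{QT}. Write $Q_\rho:=[t_0,t_0+\rho^2)\times B_\rho(x_0)$, and define $\|\cdot\|_{2;Q_\rho}$ as in Section 2 with $Q_\rho$ in place of $Q$.

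\begin{thm}
Under $(\cA1)$--$(\cA3)$, let $(u,v)\in\cV_{2,0}\times\cM^2$ be a weak solution of \eqref{bspde}. If $0<\rho<1$ and $Q_\rho\subset Q$, then
\[
\esssup_{\Omega\times Q_{\rho/2}}u^\pm\le C\Big\{\rho^{-\frac{n+2}2}\|u^\pm\|_{2;Q_\rho}+\rho^{1-\frac{n+2}p}A_p(f_0,g_0)\Big\}
\]
with $C=C(n,p,q,\kappa,\lambda,\beta,\varrho,\Lambda,\Lambda_0,L)$.
\end{thm}

\begin{proof}
It is enough to treat $u^+$, since $(-u,-v)$ solves an equation of the same type. The pair $(u,\rho v)(t_0+\rho^2t,x_0+\rho x)$ solves an equation of the form \eqref{bspde} on $[0,1]\times B_1(0)$, for the filtration $\sF_{t_0+\rho^2t}$ and the Brownian motion $\rho^{-1}(W_{t_0+\rho^2t}-W_{t_0})$. In it, $H$ and $h$ become $\rho H$ and $\rho^2h$. The constants in $(\cA1)$ and $(\cA2)$ remain valid, $\Lambda_0$ does not increase, and $A_p(f_0,g_0)$ is multiplied by at most $\rho^{1-(n+2)/p}$. So we may take $Q=[0,1]\times B_1(0)$ and $\rho=1$.

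Let $q_1:=q\wedge p_*$ and fix $p_1\in(n+2,2q_1)$. Put
\[
\zeta:=(1-t)(1-|x|^2),\qquad\eta:=\zeta^{q_1},\qquad(\tilde u,\tilde v):=(\eta u,\eta v).
\]
By the product rule, $(\tilde u,\tilde v)$ satisfies \eqref{eq} and \eqref{int} with $\tilde H=\eta H$ and $\tilde h=\eta h-\nabla\eta\cdot H-u\partial_t\eta$. Moreover, $\tilde u$ vanishes on $\pQ$. For $k>A_p(f_0,g_0)+\|u^+\|_2$, define
\[
\Gamma:=\Big(\zeta^{-1}+|b|+|\varsigma|+|c|^{1/2}+|f_0|/k+|g_0/k|^{1/2}\Big)1_{\{\tilde u>k\}}.
\]
On $\{\tilde u>k\}$ we have $1\le\zeta^{-2q_1}\le(u/k)^2$. Hence $\|\Gamma\|_{2q_1}\le C$ and $\|1_{\{\tilde u>k\}}\|_1\le\|u^+\|_2^2/k^2$. H\"older's inequality then gives
\begin{equation}\label{small}
\|\Gamma\|_{p_1}\le C\big(\|u^+\|_2/k\big)^\alpha,\qquad\alpha:=2/p_1-1/q_1>0.
\end{equation}

Let $\tilde Z:=(|\nabla\tilde u|^2+|\tilde v|^2)^{1/2}$. On $\{\tilde u>k\}$ we have $u>k$ and $\Gamma\ge1$, so
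\begin{gather*}
|f(u,0,0)|\le C\Gamma u,\qquad cu+g(u,0,0)\le C\Gamma^2u,\qquad|H|\le C(Z+\Gamma u),\\
|\nabla\eta|+|\partial_t\eta|\le C\Gamma\eta,\qquad|\tilde Z-\eta Z|\le C\Gamma\tilde u.
\end{gather*}
On this set, \eqref{struct} therefore yields $\tilde h\le C(\Gamma\tilde Z+\Gamma^2\tilde u)$ and
\begin{align*}
\nabla\tilde u\cdot\tilde H+\tfrac12|\tilde v|^2
&=\eta^2\big(\nabla u\cdot H+\tfrac12|v|^2\big)+\tilde u\,\nabla\eta\cdot H\\
&\ge3\delta(\eta Z)^2-C\Gamma\tilde u\,(\eta Z+\Gamma\tilde u)\ \ge\ 2\delta\tilde Z^2-C'\Gamma^2\tilde u^2.
\end{align*}
Take $\ell:=2k$ and use $\tilde u\le2k+(\tilde u-\ell)^+$. We find that $(\tilde u,\tilde v)$ satisfies $(\cS)$ with exponents $p_1,q_1$, with
\[
D=C\Gamma^2,\qquad F=Ck\Gamma,\qquad F_1=Ck\Gamma^2,
\]
and with $K$ depending only on the parameters listed in the theorem.

Suppose that $\esssup\tilde u>2k$. Since $(p_1)_*<p_1/2$, Proposition \ref{prop} and \eqref{small} give
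\[
k\le Ck\big(\|\Gamma\|_{p_1}+\|\Gamma\|_{p_1}^2\big)\le C'k\big(\|u^+\|_2/k\big)^\alpha,
\]
that is, $k\le C_3\|u^+\|_2$. Consequently $\tilde u\le2k$ whenever $k>A_p(f_0,g_0)+(1+C_3)\|u^+\|_2$. As $\zeta\ge9/16$ on $[0,1/4)\times B_{1/2}(0)$, the theorem follows.
\end{proof}

\end{document}
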